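\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Half}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\wh}{^{\mathrm{w.h.}}}
\newcommand{\cusp}{^{\mathrm{cusp}}}
\newcommand{\odd}{\ \mathrm{odd}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Grit}{Grit}
\DeclareMathOperator{\Borch}{Borch}
\DeclareMathOperator{\CT}{CT}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Borcherds Products Everywhere: a short proof]
{A Short Proof of the\\ Borcherds Products Everywhere Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gritsenko, Poor and Yuen,
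Theorem~\ref{main} below, that makes holomorphic paramodular Borcherds
products out of theta blocks. Holomorphy comes from the lowest term of a
product of binomials. The character and the symmetry type both come from the
constant terms of the powers of one Laurent series. We also determine exactly
when a boundary inequality in the original statement holds.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns a construction of holomorphic Borcherds products on the
paramodular groups of degree two. A weakly holomorphic Jacobi form of weight
zero with integral coefficients always has a Borcherds product, but in general
the product has poles and a character. Gritsenko, Poor and Yuen \cite{GPY}
found a large supply of Jacobi forms for which it has neither. Our purpose is
to prove their theorem by a few elementary manipulations of series.

The construction starts from a \emph{theta block without theta denominator},
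that is, a product $\eta^u\vartheta_{d_1}\cdots\vartheta_{d_\ell}$ with
$u\in\Z$. Here $\eta$ is Dedekind's function, and
$\vartheta_d(\tau,z)=\vartheta(\tau,dz)$ is a dilation of Jacobi's odd theta
function. The result may be summarized as follows; the itemized form is
Theorem~\ref{main}.

\begin{thm}[Gritsenko, Poor, Yuen]\label{intro}
Let $\phi$ be a theta block without theta denominator whose weight $k$, index
$t$ and $q$-order $v$ are positive integers. When $v$ is odd, suppose that
$\phi$ is a holomorphic Jacobi form. Put $\psi=(-1)^v(\phi|V_2)/\phi$. Then
$\psi\in J_{0,t}\wh$, and $\Borch(\psi)$ is a holomorphic paramodular form of
level $t$, positive integral weight and trivial character. It is antisymmetric
for $v=2,8,32,\dots$ and symmetric for every other $v$. For $v=1$ its weight
is $k$, and its Fourier Jacobi expansion begins with the same two terms as
that of $\Grit(\phi)$.
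\end{thm}

The proof in \cite{GPY}, which is the only proof of the whole theorem that we
know, has three substantial parts. Holomorphy rests on a theory of valuations
with values in closed convex sets, using the theorems of Krein--Milman and
Straszewicz. The character is found from two lemmas on subset sums and an
identity among the coefficients of a Jacobi form of weight zero. The symmetry
type is found from a long chain of binomial congruences. We need none of
these. For holomorphy, we grade monomials along an irrational direction, so
that a product of binomials has a single lowest term, which cannot cancel. For
the other two parts, we expand at $z=0$, where all that remains of the theta
block is the $v$th power of
$$
G=x^{-1}\prod_{j\odd}(1+x^j)^{24}.
$$
One differentiation shows that $24$ divides the constant term of $G^n$ for
$n\ne0$. This fact is what makes the character trivial. It also gives the
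symmetry type, because the exponent of the relevant sign is congruent modulo
two to the constant term of
$$
G^{v-2}+G^{v-8}+G^{v-32}+\cdots .
$$
Besides basic facts on Jacobi forms and classical identities of Euler and
Jacobi, the proof quotes only the general theorem that defines $\Borch$.

Several ingredients come from earlier work. The formula for $\psi$ in
Proposition~\ref{formula}, the plan of comparing the supports of $\phi$ and
$\phi(2\tau,2z)/\phi(\tau,z)$, and the treatment of $v=1$ are from
\cite[\S6]{GPY}; we include their proofs. The identities of Euler and Jacobi
are also used modulo two in \cite[\S7]{GPY}. The grading in
Lemma~\ref{support} is the one behind the order function of Gritsenko,
Skoruppa and Zagier \cite[\S2]{GSZ}, and passing to a generic direction is the
usual device for isolating an initial term. The constant terms of $G^n/24$
form the sequence $1,47,2488,\dots$, whose integrality is due to Newman and
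Shanks \cite{NS}. Its connection with these Borcherds products is due to Poor,
Shurman and Yuen \cite{PSY}, who showed that the vanishing orders called $A$
and $C/t$ below depend only on $v$. Our contribution is the short route to the
theorem, in particular the reduction of the symmetry type to the same constant
terms.

Two points in the statement of \cite[Theorem~6.6]{GPY} need care; all our
references are to the arXiv text. First, the hypothesis $k\ge1$ appears in
Theorem~1.1 and Corollary~6.2 there but is tacit in Theorem~6.6. It cannot be
dropped, see \S\ref{examples}. Second, item (1) there asserts that
$c(n,r;\psi)\ge0$ for $4tn-r^2\le0$, whereas for odd $v$ the proof given
covers $4tn-r^2<0$, which is all that holomorphy requires. We prove the
boundary case $4tn=r^2$ when $v$ is even or $\phi$ is a cusp form. In
\S\ref{boundary}, which is not needed for the main theorem, we show that it is
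false for every other $\phi$.

\section{Examples}\label{examples}

The coefficients below can be read from Proposition~\ref{formula}. The numbers
$A$, $B$, $C$, $D_0$ and the weight $k'$ of $\Borch(\psi)$ are defined in
Theorem~\ref{BP}.
\smallskip

{\bf t=1.} These two forms are taken from \cite[\S2]{GPY}. The block
$\eta^{18}\vartheta_1^2$ has $v=1$ and gives
$\psi=2\zeta^{-1}+20+2\zeta+O(q)$, whose Borcherds product is Igusa's cusp
form of weight $10$. The block $\eta^{42}\vartheta_1^2$ has $v=2$ and gives
$$
\psi=q^{-1}+\zeta^{-2}+88\zeta^{-1}+950+88\zeta+\zeta^2+O(q).
$$
At $\zeta=1$ the $q^0$-term becomes $1128=24\cdot47$, which is the constant
term of $G^2$. We find $(A,B,C)=(47,45,46)$ and $D_0=1$, so the product is
antisymmetric of weight $475$.
\smallskip

{\bf t=4.} The block $\vartheta_1^8\in J_{4,4}$ has $v=1$ and is not a cusp
form. Here $c(1,4;\psi)=-8$, although $4tn-r^2=0$ at $(n,r)=(1,4)$. So the
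boundary inequality can fail. The product $\Borch(\psi)$ is holomorphic all
the same.
\smallskip

{\bf t=12.} The block $\eta^{-24}\vartheta_1^{24}$ has $v=2$ and $k=0$. Here
$c(2,12;\psi)=\frac12$, so $\psi$ is not an admissible input for a Borcherds
product. The same defect occurs for every $k\le0$; see the remark after
Proposition~\ref{formula}.

\section{Paramodular forms, Jacobi forms and liftings}

Let $\N=\{1,2,\dots\}$; an index marked ``odd'' runs over the odd elements of
$\N$. Write a point of the Siegel upper half space $\Half_2$ as
$\Omega=\left(\begin{smallmatrix}\tau&z\\z&\omega\end{smallmatrix}\right)$,
and put $q=e^{2\pi i\tau}$, $\zeta=e^{2\pi iz}$, $\xi=e^{2\pi i\omega}$. We
denote by $M_k(K(t))$ the holomorphic modular forms of weight $k$ and trivial
character for
$$
K(t)=\Sp_2(\Q)\cap
\begin{pmatrix}
\Z&t\Z&\Z&\Z\\ \Z&\Z&\Z&t^{-1}\Z\\ \Z&t\Z&\Z&\Z\\ t\Z&t\Z&t\Z&\Z
\end{pmatrix}.
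$$
A form is \emph{symmetric} if it is fixed by
$(\tau,z,\omega)\mapsto(t\omega,z,\tau/t)$, and \emph{antisymmetric} if this
substitution changes its sign. Equivalently, its eigenvalue under the Fricke
involution is $(-1)^k$ or $(-1)^{k+1}$, respectively.

For Jacobi forms we follow \cite{EZ}. An element of $J_{k,t}\wh$ is a
holomorphic function on $\Half_1\times\C$ that obeys the transformation laws
of weight $k$ and index $t$ and has an expansion
$\phi=\sum_{n,r\in\Z}c(n,r;\phi)q^n\zeta^r$ with $n$ bounded below. Its support
$\supp\phi$ is the set of $(n,r)$ with $c(n,r;\phi)\ne0$. It lies in $J_{k,t}$
if $4tn-r^2\ge0$ on the support, and in $J_{k,t}\cusp$ if $4tn-r^2\ge1$ there.
The operators $V_m$ of \cite[\S4]{EZ} send $J_{k,t}\wh$ to $J_{k,mt}\wh$ and
$J_{k,t}$ to $J_{k,mt}$. The first is the identity, and the second is
\begin{equation}\label{V2}
(\phi|V_2)(\tau,z)=2^{k-1}\phi(2\tau,2z)
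+\tfrac12\phi\bigl(\tfrac{\tau}2,z\bigr)
+\tfrac12\phi\bigl(\tfrac{\tau+1}2,z\bigr).
\end{equation}
For $\phi\in J_{k,t}$ with $c(0,0;\phi)=0$, the Gritsenko lift \cite{G1} is
$$
\Grit(\phi)=\sum_{m\in\N}(\phi|V_m)\,\xi^{mt}.
$$

The multiplicative lift is due to Borcherds \cite{B}. We use the paramodular
version of Gritsenko and Nikulin \cite[Theorem~2.1]{GN}, see also \cite{G2}.
It is the same background result that is quoted as \cite[Theorem~3.3]{GPY},
and we need only the case of trivial character. As usual, $\sigma_0(n)$ is the
number of positive divisors of $n$.

\begin{thm}[Borcherds; Gritsenko, Nikulin]\label{BP}
Let $t\in\N$, and let $\psi=\sum c(n,r)q^n\zeta^r\in J_{0,t}\wh$ have integral
coefficients. Define
\begin{gather*}
24A=\sum_{r\in\Z}c(0,r),\qquad
2B=\sum_{r\in\N}r\,c(0,r),\qquad
2C=\sum_{r\in\N}r^2c(0,r),\\
2k'=c(0,0),\qquad
D_0=\sum_{n\in\N}\sigma_0(n)\,c(-n,0),
\end{gather*}
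and suppose that $A$, $B$ and $k'$ are integers. Write $(m,n,r)>0$ when the
first nonzero entry of $(m,n,r)\in\Z^3$ is positive. Then
$$
\Borch(\psi)=q^A\zeta^B\xi^C\prod_{(m,n,r)>0}
\bigl(1-q^n\zeta^r\xi^{mt}\bigr)^{c(nm,r)}
$$
converges for large $\operatorname{Im}\Omega$ and continues to a meromorphic
modular form of weight $k'$ and trivial character for $K(t)$. This form is
symmetric for even $D_0$ and antisymmetric for odd $D_0$. Every component of
its divisor is a Humbert surface, with a multiplicity of the form
$\sum_{j\in\N}c(j^2n,jr)$ for some $n,r\in\Z$ with $4tn-r^2<0$.
\end{thm}

\section{Theta Blocks}\label{blocks}

The following data are fixed from now on. Let $u\in\Z$ and
$\ell,d_1,\dots,d_\ell\in\N$ be such that
$$
k=\frac{u+\ell}2,\qquad v=\frac{u+3\ell}{24},\qquad
t=\frac12\sum_{i=1}^{\ell}d_i^2
$$
lie in $\N$. Then $b=\frac12\sum d_i$ is also an integer. Put
$\phi=\eta^u\vartheta_{d_1}\cdots\vartheta_{d_\ell}$, where
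\begin{align*}
\eta&=q^{1/24}\prod_{j\in\N}(1-q^j),\\
\vartheta&=q^{1/8}\zeta^{1/2}(1-\zeta^{-1})
\prod_{j\in\N}(1-q^j)(1-q^j\zeta)(1-q^j\zeta^{-1}).
\end{align*}
Because $v$ and $t$ are integers, the multipliers of the factors cancel and
$\phi\in J_{k,t}\wh$; see \cite[\S1]{GSZ}.

As in \cite[\S3]{GPY2}, let $\LL$ be the list made of $2k$ zeros and
$\pm d_1,\dots,\pm d_\ell$. It has $2k+2\ell=24v$ entries. Let $\MM$ be the
list of the monomials $\zeta^{-d_i}$, for $1\le i\le\ell$, and $q^j\zeta^a$,
for $j\in\N$ and $a\in\LL$. Products over lists respect repetitions. Then
\begin{equation}\label{product}
\phi=q^v\zeta^b\prod_{M\in\MM}(1-M),\qquad
\phi^+:=\frac{\phi(2\tau,2z)}{\phi(\tau,z)}
=q^v\zeta^b\prod_{M\in\MM}(1+M).
\end{equation}
Terms may cancel in the first product and not in the second, so $\phi^+$ may
have the larger support. Nevertheless it satisfies the same bound.

\begin{lm}\label{support}
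If $4tn-r^2\ge\delta$ on $\supp\phi$, then $4tn-r^2\ge\delta$ on
$\supp\phi^+$.
\end{lm}

\begin{proof}
Take an irrational real number $\lambda$ and give $q^n\zeta^r$ the degree
$n+r\lambda$. No entry of $\MM$ has degree zero, and only finitely many have
negative degree. Multiplied out, the two products in \eqref{product} have the
same terms up to sign, one for each finite sublist of $\MM$. The sublist of
all entries of negative degree gives a term $\pm q^{n_0}\zeta^{r_0}$ whose
degree is strictly less than that of every other term. This term cannot
cancel, so $(n_0,r_0)\in\supp\phi$. Hence each $(n,r)\in\supp\phi^+$ satisfies
\begin{align*}
4t(n+r\lambda+t\lambda^2)&\ge4t(n_0+r_0\lambda+t\lambda^2)\\
&=4tn_0-r_0^2+(r_0+2t\lambda)^2\ge\delta.
\end{align*}
As $\lambda$ tends to $-r/(2t)$ through irrational values, the left side tends
to $4tn-r^2$.
\end{proof}

\section{Proof of the Main Theorem}

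Put $\psi=(-1)^v(\phi|V_2)/\phi$ and abbreviate $c(n,r;\psi)$ to $c(n,r)$. Let
$x=e^{\pi i\tau}$, so that $q=x^2$. Square brackets extract coefficients, and
$\CT=[x^0]$ is the constant term in $x$. Define
$$
P(x,\zeta)=x^{-v}\prod_{j\odd}\ \prod_{a\in\LL}(1+x^j\zeta^a).
$$

\begin{prop}\label{formula}
The function $\psi$ lies in $J_{0,t}\wh$, and its coefficients are the
integers
\begin{equation}\label{coeff}
c(n,r)=[x^{2n}\zeta^r]P+(-1)^v2^{k-1}c(n,r;\phi^+).
\end{equation}
The last term vanishes for $n\le0$.
\end{prop}

\begin{proof}
To obtain $\phi(\frac{\tau+1}2,z)$, replace $q$ by $-x$ in \eqref{product}.
Division by $\phi(\tau,z)$ removes the factors free of $q$ and the factors
with even $j$, and leaves $(-1)^vP(x,\zeta)$. In the same way,
$\phi(\frac\tau2,z)/\phi(\tau,z)=(-1)^vP(-x,\zeta)$. Thus \eqref{V2} gives
$$
\psi=\tfrac12\bigl(P(x,\zeta)+P(-x,\zeta)\bigr)+(-1)^v2^{k-1}\phi^+ .
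$$
The products on the right converge locally uniformly on $\Half_1\times\C$, so
$\psi$ is holomorphic and has the expansion \eqref{coeff}. As a quotient of
Jacobi forms of weight $k$ and indices $2t$ and $t$, it transforms with weight
$0$ and index $t$. Finally, $\phi^+$ is divisible by $q^v$.
\end{proof}

{\bf Remark.} Equation \eqref{coeff} remains true for $k\le0$ if the entry $0$
of $\LL$ is given the multiplicity $2k$. The series $P$ is still integral and
$c(v,b;\phi^+)=1$, so $c(v,b)\notin\Z$. This is why $k\ge1$ is required.
\smallskip

Set $F=\prod_{j\odd}(1+x^j)$ and $G=x^{-1}F^{24}$. Since $\LL$ has $24v$
entries, $P(x,1)=G^v$. Since $\LL=-\LL$, the series $P$ is invariant under
$\zeta\mapsto\zeta^{-1}$. Therefore Proposition~\ref{formula} yields
\begin{equation}\label{atone}
c(n,0)\equiv\sum_{r\in\Z}c(n,r)=[x^{2n}]G^v\pmod 2
\qquad\text{for } n\le0,
\end{equation}
where the second relation is an equality of integers.

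\begin{lm}\label{constant}
For every integer $n\ne0$, we have $\CT(G^n)\in24\Z$.
\end{lm}

\begin{proof}
For $n<0$ the constant term is zero. For $n>0$ it is
$$
[x^n]F^{24n}=\frac1n[x^{n-1}]\bigl(F^{24n}\bigr)'
=24\,[x^{n-1}]\bigl(F^{24n-1}F'\bigr).\qedhere
$$
\end{proof}

\begin{thm}[Borcherds Products Everywhere]\label{main}
Let $\phi=\eta^u\vartheta_{d_1}\cdots\vartheta_{d_\ell}$ and $k,t,v\in\N$ be
as in \S\ref{blocks}. When $v$ is odd, suppose that $\phi\in J_{k,t}$. Then
$\psi=(-1)^v(\phi|V_2)/\phi$ has these properties.
\begin{itemize}
\item[(1)] It lies in $J_{0,t}\wh$, its coefficients are integers, and
$c(n,r;\psi)\ge0$ whenever $4tn-r^2<0$. If $v$ is even or
$\phi\in J_{k,t}\cusp$, the inequality also holds for $4tn-r^2=0$.
\item[(2)] The product $\Borch(\psi)$ is holomorphic, has trivial character,
and lies in $M_{k'}(K(t))$ for some $k'\in\N$.
\item[(3)] The product is antisymmetric if $v=2^\beta$ with $\beta$ odd, and
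symmetric in all other cases.
\item[(4)] For $v=1$ we have $k'=k$ and
$\Borch(\psi)=\Grit(\phi)+O(\xi^{3t})$.
\end{itemize}
\end{thm}

\begin{proof}
(1) Both $P$ and $\phi^+$ have nonnegative coefficients. By \eqref{coeff},
$c(n,r)$ can be negative only if $v$ is odd and $(n,r)\in\supp\phi^+$. In that
case Lemma~\ref{support} gives $4tn-r^2\ge0$, and it gives $4tn-r^2\ge1$ if
$\phi$ is a cusp form. The other assertions are in Proposition~\ref{formula}.
\smallskip

(2) By item (1) and Theorem~\ref{BP}, it is enough to show that $A,B\in\Z$ and
$k'\in\N$. Take $n=0$ in \eqref{atone}. Lemma~\ref{constant} shows that
$A=\frac1{24}\CT(G^v)$ is an integer and that $2k'=c(0,0)$ is even. The list
$\LL$ contains two zeros, and $v$ is either odd or a sum of two odd positive
integers, so $c(0,0)\ge[x^v]F^2>0$. Thus $k'\in\N$.

For $B$, substitute $\zeta=e^w$ and expand to second order in $w$. From
$$
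(1+x^je^{dw})(1+x^je^{-dw})=(1+x^j)^2+d^2x^jw^2+O(w^4)
$$
and $\sum d_i^2=2t$ we get
$$
P(x,e^w)=G^v\bigl(1+2tSw^2+O(w^4)\bigr),\qquad
S=\sum_{j\odd}\frac{x^j}{(1+x^j)^2}\in\Z[[x]].
$$
The constant term in $x$ of the left side is
$\sum_rc(0,r)e^{rw}=24A+2Cw^2+O(w^4)$. Hence $C=t\,\CT(G^vS)$ is an integer.
Since $r\equiv r^2\pmod 2$, we have $2B\equiv2C\equiv0\pmod2$, so $B\in\Z$.
\smallskip

(4) For $v=1$ we have $\CT(P)=\sum_{a\in\LL}\zeta^a$, so $c(0,r)$ is the
multiplicity of $r$ in $\LL$. Therefore $k'=k$ and $(A,B,C)=(1,b,t)$. In the
product for $\Borch(\psi)$, the leading monomial and the factors with $m=0$
make up $\phi\,\xi^t$, by \eqref{product}. The factors with $m\ge1$ make up
$1-\psi\,\xi^t+O(\xi^{2t})$. As $-\phi\psi=\phi|V_2$, we obtain
$$
\Borch(\psi)=\phi\,\xi^t+(\phi|V_2)\,\xi^{2t}+O(\xi^{3t})
=\Grit(\phi)+O(\xi^{3t}).
$$
Item (3) is the subject of the next section.
\end{proof}

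\section{Proof of the Symmetry Type}

By Theorem~\ref{BP}, item (3) is equivalent to the following statement.

\begin{prop}\label{parity}
The integer $D_0$ is odd exactly when $v=2^\beta$ with $\beta$ odd.
\end{prop}

\begin{proof}
All congruences are modulo two. The number $\sigma_0(n)$ is odd exactly when
$n$ is a square, so \eqref{atone} gives
\begin{equation}\label{D0}
D_0\equiv\sum_{m\in\N}[x^{-2m^2}]G^v
=\CT\Bigl(G^v\sum_{m\in\N}x^{2m^2}\Bigr).
\end{equation}
Recall the identities of Euler and Jacobi,
\begin{align*}
\prod_{j\odd}(1-x^j)^{-1}&=\prod_{j\in\N}(1+x^j),\\
\prod_{j\in\N}(1-x^j)^3&=\sum_{n\ge0}(-1)^n(2n+1)x^{n(n+1)/2}.
\end{align*}
Together with the rule $f(x)^2\equiv f(x^2)$, they show that
$$
G^{-1}\equiv x\prod_{j\in\N}(1-x^j)^{24}
\equiv x\sum_{n\ge0}x^{4n(n+1)}=\sum_{s\odd}x^{s^2}.
$$
The numbers $2m^2$ with $m\in\N$ are precisely the numbers $2^\beta s^2$ with
$\beta$ and $s$ odd, each occurring once. By the same rule,
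$$
\sum_{m\in\N}x^{2m^2}=\sum_{\beta\odd}\ \sum_{s\odd}x^{2^\beta s^2}
\equiv\sum_{\beta\odd}G^{-2^\beta},
$$
where the sums converge in $\Z[[x]]$. Now \eqref{D0} becomes
$$
D_0\equiv\sum_{\beta\odd}\CT\bigl(G^{\,v-2^\beta}\bigr).
$$
The summands with $2^\beta>v$ vanish, those with $2^\beta<v$ are even by
Lemma~\ref{constant}, and a summand with $2^\beta=v$ equals $1$.
\end{proof}

The proof of Theorem~\ref{main}, and with it that of Theorem~\ref{intro}, is
now complete.

\section{When is $c(n,r;\psi)\ge0$ on the boundary $4tn=r^2$?}\label{boundary}

Theorem~\ref{main} gives the boundary inequality when $v$ is even or $\phi$ is
a cusp form. We finish by showing that there are no other cases. Thus nothing
true in \cite[Theorem~6.6(1)]{GPY} has been left out.

\begin{prop}
Let $v$ be odd and $\phi\in J_{k,t}$. If $(n_0,r_0)\in\supp\phi$ and
$4tn_0=r_0^2$, then $c(n_0,r_0;\psi)\le1-2^{k-1}<0$.
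\end{prop}

\begin{proof}
Give $q^n\zeta^r$ the degree $n+r\lambda$, now with $\lambda=-r_0/(2t)$. The
products for $\phi$, $\phi^+$ and $P$ show that $\phi$ and $\psi$ have only
finitely many terms below any given degree. So each has a lowest homogeneous
part, and the lowest part of $\phi\psi$ is the product of these two. The
identity
$$
4m(n+r\lambda+m\lambda^2)=4mn-r^2+(r+2m\lambda)^2
$$
shows that the terms of an element of $J_{k,m}$ have degree at least
$-m\lambda^2$, with equality only at $(n,r)=(m\lambda^2,-2m\lambda)$.

The lowest part of $\phi$ is therefore its single term at $(n_0,r_0)$. By
\eqref{product}, this part is also a signed monomial times the product of the
$1-M$ with $M$ of degree zero. That product must be empty, since otherwise it
would vanish at $q=\zeta=1$. Hence $c(n_0,r_0;\phi)=\pm1$. The same argument
applies to the boundary point $(4n_0,2r_0)$ if it lies in $\supp\phi$, so
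$|c(4n_0,2r_0;\phi)|\le1$.

Since $\phi\psi=-\phi|V_2\in J_{k,2t}$, every term of $\psi$ has degree at
least $-t\lambda^2$. Comparing the coefficients of $q^{2n_0}\zeta^{2r_0}$, a
monomial of degree $-2t\lambda^2$, and using \eqref{V2}, we find
$$
c(n_0,r_0;\phi)\,c(n_0,r_0;\psi)
=-2^{k-1}c(n_0,r_0;\phi)-c(4n_0,2r_0;\phi).
$$
Thus $c(n_0,r_0;\psi)\le1-2^{k-1}$. Finally $k\ge2$, by Skoruppa's theorem
that $J_{1,t}=\{0\}$ for all $t$; see \cite[Theorem~5.7]{EZ}.
\end{proof}

\end{document}
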